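\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Blowing up the base in semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Semistable reduction over a curve requires only a finite cover of the base, whereas a base of higher dimension must also be blown up. We show that one fixed sequence of blowups serves all equidimensional toroidal families when the base or the fiber is a surface. We also show that no bounded number of blowups suffices if the semistable model has to be projective.

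Varieties are defined over an algebraically closed field of characteristic zero.

\begin{dfn}
A morphism $X\to B$ of nonsingular varieties is \emph{semistable} if there is a simple normal crossing divisor $D\subset B$ with the following property. At each point of $X$ and its image there are formal coordinates $x_1,\ldots,x_n$ and $t_1,\ldots,t_m$ such that $D=\{t_1\cdots t_l=0\}$ and the $t_i$ are products of pairwise disjoint nonempty sets of the $x_j$, with a single factor when $i>l$.
\end{dfn}

Abramovich and Karu \cite{ak} conjectured that every family becomes semistable after an alteration of the base and a modification of the total space. They proved that it can be made \emph{weakly semistable}: toroidal and equidimensional, with reduced fibers and nonsingular base. The conjecture was known over curves \cite{te}. Karu \cite{ka} proved it in relative dimension at most three, and Adiprasito, Liu and Temkin \cite{alt} proved it in general, building on \cite{alpt}.

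The proofs in \cite{ka} and \cite{alt} lower the multiplicities of cones step by step, and they subdivide the base at each step. The resulting base therefore depends on the singularities of the family. Our two theorems concern the need for this dependence.

\begin{thm}\label{thm-one}
Let $F:X\to B$ be an equidimensional toroidal morphism with geometrically integral generic fiber and no horizontal boundary, where $B$ is nonsingular and quasi-projective. Let $B_1\to B$ be obtained by blowing up the boundary strata once each, in order of increasing dimension. Assume that $\dim B\leq2$ or that $F$ has relative dimension $\leq2$. Then there exist a finite surjective morphism $B'\to B_1$ and a proper modification $X'\to X\times_BB'$ such that $X'\to B'$ is semistable.
\end{thm}

Thus over a surface it is enough to blow up each node of the boundary once, whatever the dimension of the fibers. No toroidal modification with fewer strata has this property (Proposition~\ref{prp-min}). We do not know whether the theorem holds when the base and the fiber both have dimension at least three.

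The modification in Theorem~\ref{thm-one} cannot always be chosen projective.

\begin{thm}\label{thm-two}
For every $n$ there is a weakly semistable toric morphism $X\to\A^2$ of relative dimension two with the following property. If $B'\to\A^2$ is an alteration, $X'\to X\times_{\A^2}B'$ is a projective modification, and $X'\to B'$ is semistable, then $B'\to\A^2$ contracts at least $n$ curves to the origin.
\end{thm}

Here the alteration may have any degree, and neither it nor the modification is assumed toroidal. The conclusion passes to every compactification of the family.

\subsection{Polyhedral complexes}
We use finite rational conical complexes and their morphisms as in \cite{ak,ka}. Throughout, $f:\Delta_X\to\Delta_B$ satisfies $f^{-1}(0)=\{0\}$, and $\Delta_B$ is nonsingular. We call $f$ \emph{equidimensional} if it maps every cone onto a cone. It is \emph{semistable} if, in addition, $\Delta_X$ is nonsingular and $f(N_\sigma)=N_{f(\sigma)}$ for all $\sigma$.

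A \emph{lattice alteration} replaces the lattices of $\Delta_B$ by sublattices of finite index, and those of $\Delta_X$ by their inverse images. It has \emph{order} $c$ if $N_\tau$ is replaced by $cN_\tau$ for all $\tau\in\Delta_B$. We write $BS(\Delta_B)$ for the barycentric subdivision.

\begin{thm}\label{thm-comb}
Let $f:\Delta_X\to\Delta_B$ be equidimensional. Assume that $\dim\Delta_B\leq2$ or that $f$ has relative dimension $\leq2$. Then $\Delta_X$ has a subdivision $\Delta_X'$ mapping to $BS(\Delta_B)$, such that $\Delta_X'\to BS(\Delta_B)$ is semistable after a lattice alteration of some order $c$.
\end{thm}

This implies Theorem~\ref{thm-one}. Indeed, $BS(\Delta_B)$ is the complex of $B_1$, the subdivision $\Delta_X'$ defines a proper toroidal modification, and the lattice alteration is realized by a Kawamata cover $B'\to B_1$; see \cite[\S5 and Proposition~8.5]{ak}. Projectivity of the subdivision of $\Delta_X$ is needed in that argument only to make the modification projective.

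\subsection{Notation}
For $u\in|\Delta_B|$, the fiber $\Delta_u=f^{-1}(u)$ is a complex of polytopes. Suppose that $f$ is equidimensional and that $\sigma\in\Delta_X$ maps onto $\langle u_1,\ldots,u_r\rangle$. Let $\sigma_i$ be the face of $\sigma$ over $\R_+u_i$. We call the polytopes $P_i=\sigma\cap\Delta_{u_i}$ the \emph{fibers of $\sigma$}. They span $\sigma$, and the part of $\sigma$ over $\sum c_iu_i$ is the Minkowski sum $\sum c_iP_i$. We set
\[ L_\sigma=N_\sigma\cap\ker f. \]
Lattice alterations do not change $L_\sigma$.

\subsection{Earlier results used}
We need two theorems. The first is due to Knudsen, Mumford and Waterman.

\begin{thm}[{\cite[Chapter III]{te}}]\label{thm-kmw}
A finite complex of rational polytopes has an integral dilation which admits a triangulation into unimodular lattice simplices.
\end{thm}

The second is the quasi-local form of the main theorem of \cite{alt}. In it, complexes may be disconnected.

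\begin{thm}[{\cite[\S2]{alt}}]\label{thm-alt}
One can assign to each morphism $\Delta\to\Delta_B$ a complex $\Delta_B'$, obtained from $\Delta_B$ by a subdivision and a lattice alteration, together with a subdivision of $\Delta\times_{\Delta_B}\Delta_B'$ which is semistable over $\Delta_B'$. If $\Gamma\to\Delta$ is surjective and maps each cone with its lattice isomorphically onto a cone, then $\Gamma\to\Delta_B$ is assigned the same $\Delta_B'$.
\end{thm}

The use of joins in Section~\ref{sec-split} comes from \cite[\S2]{ka}. The paths in Section~\ref{sec-surf} are modeled on the monotone lattice paths of Kantor and Sarkaria \cite{ks}. For the duality between regular subdivisions and tropical curves, see \cite{ms}.

\section{Split cones}\label{sec-split}

Let $f$ be equidimensional.

\begin{dfn}
A cone $\sigma\in\Delta_X$ is \emph{split} if $L_\sigma=L_{\sigma_1}\oplus\cdots\oplus L_{\sigma_r}$. The morphism $f$ is split if all cones of $\Delta_X$ are.
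\end{dfn}

A semistable morphism is split, because $L_\sigma$ is then generated by differences of primitive points lying over the same ray.

The spans of the faces $\sigma_i$ of a split cone are linearly independent, so $\sigma$ is the join $\sigma_1*\cdots*\sigma_r$. Hence, if $f$ is split, arbitrary rational subdivisions of the fibers over the primitive points of $\Delta_B$ extend by joins to a subdivision of $\Delta_X$. This subdivision is again split.

\begin{lem}\label{lem-split}
A split morphism becomes semistable after a subdivision of $\Delta_X$ and a lattice alteration of some order $c$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm-kmw} to the disjoint union of the fibers over the primitive points of $\Delta_B$, and let $c$ be the dilation factor. Extend the triangulations by joins and perform the lattice alteration of order $c$. If $\sigma$ is a new cone, each $\sigma_i$ is nonsingular, and its primitive points map to $cu_i$. Choose one such point $w_i$ for each $i$. Then
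\[ N_\sigma=L_\sigma\oplus\bigoplus_i\Z w_i
=\bigoplus_i(L_{\sigma_i}\oplus\Z w_i)=\bigoplus_iN_{\sigma_i}. \]
So $\sigma$ is nonsingular and $f(N_\sigma)=N_{f(\sigma)}$.
\end{proof}

\subsection{Example}\label{example}
Let $a,b\in\Z^2$ be primitive vectors with determinant $2$. For $i\neq j$ consider the cone
\[ \sigma_{ij}=\langle e_1,\ldots,e_m,\ e_i+a,\ e_j+b\rangle\subset\R^m\oplus\R^2, \]
with lattice $\Z^m\oplus\Z^2$ and its projection to $\R_+^m$. It defines a weakly semistable family of surfaces.

Suppose that $w,w'\in\R_+^m$ satisfy $w_i>0=w_j$ and $w'_j>0=w'_i$. The fibers over $w$ and $w'$ are segments parallel to $a$ and $b$. The same is true for each maximal cone of any equidimensional subdivision over $\langle w,w'\rangle$. Such a cone is not split, and so it is not semistable after any lattice alteration.

\begin{prp}\label{prp-min}
Let $\Sigma$ be a simplicial subdivision of $\R_+^m$ over which every $\sigma_{ij}$ becomes semistable after a subdivision of the source and a lattice alteration. Then $\Sigma$ admits a surjective simplicial map to $BS(\R_+^m)$. In particular, it has at least $m!$ maximal cones.
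\end{prp}

\begin{proof}
By the example, the supports of the rays in any cone of $\Sigma$ are totally ordered by inclusion. Sending each ray to the barycenter of its support therefore defines a simplicial map $\Sigma\to BS(\R_+^m)$. This map takes every face of $\R_+^m$ into itself, so it has degree one and is surjective.
\end{proof}

\section{Bases of dimension two}

Theorem~\ref{thm-alt} gives a split subdivision over some thin cone next to a given ray of the base. We widen this cone by first subdividing the fibers finely.

\begin{lem}\label{lem-half}
Let $f:\Delta\to\langle u_1,u_2\rangle$ be equidimensional. The part of $\Delta$ over $\langle u_1,u_1+u_2\rangle$ has a split subdivision.
\end{lem}

\begin{proof}
Order the rays of $\Delta$, and triangulate $\Delta$ without adding rays. After a lattice alteration of suitable order, the fibers $P_1,P_2$ of each cone are lattice simplices.

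An ordered lattice simplex $P$ has, for each $p\geq1$, a standard triangulation of $pP$. It is cut out by the hyperplanes on which a sum of consecutive barycentric coordinates is an integer, the coordinates being normalized to have sum $p$; see \cite[Chapter III]{te}. This triangulation is compatible with faces and has lattice vertices. Its edge vectors belong to a finite set which depends on $P$ but not on $p$.

Given positive integers $p_1,p_2$, replace the base lattice by $\Z p_1u_1\oplus\Z p_2u_2$, triangulate each $p_iP_i$ in this way, and take joins. Identifying $p_iu_i$ with $e_i$, we obtain a morphism
\[ \Delta(p_1,p_2)\longrightarrow\R_+^2. \]
The lattice of a cone $\sigma$ of this complex is $L_\sigma\oplus\bigoplus_i\Z w_i$, where $w_i$ is a vertex of the $i$-th fiber. So $\sigma$ is determined, up to isomorphism over $\R_+^2$, by a cone of $\Delta$ containing it and by the edge vectors of its fibers. Only finitely many isomorphism types occur as $p_1,p_2$ vary.

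Let $Z$ be the disjoint union of one cone of each type and of the cone $\sigma_{12}$ of Example~\ref{example}, with $m=2$. The disjoint union of all cones of $\Delta(p_1,p_2)\sqcup Z$ maps onto both $\Delta(p_1,p_2)\sqcup Z$ and $Z$, isomorphically on each cone. By Theorem~\ref{thm-alt}, the subdivision $\Sigma$ of $\R_+^2$ assigned to $\Delta(p_1,p_2)\sqcup Z$ is independent of $p_1,p_2$. Every $\Delta(p_1,p_2)$ thus has a split subdivision over $\Sigma$.

Since $Z$ contains $\sigma_{12}$, the subdivision $\Sigma$ is nontrivial. Its maximal cone containing $e_1$ is therefore $\langle e_1,b_1e_1+b_2e_2\rangle$ with positive integers $b_1,b_2$. For $(p_1,p_2)=(b_2,b_1)$ this is the cone $\langle u_1,u_1+u_2\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comb} when $\dim\Delta_B\leq2$]
Lemma~\ref{lem-half} gives a split subdivision over each two-dimensional cone of $BS(\Delta_B)$. Over each ray of $BS(\Delta_B)$ choose a common refinement of the subdivisions induced by the adjacent cones, and extend these refinements by joins. The resulting split subdivisions agree over the rays, so they glue. Now apply Lemma~\ref{lem-split}.
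\end{proof}

\section{Families of surfaces}\label{sec-surf}

Let $f$ have relative dimension $\leq2$, with $\Delta_B$ of any dimension. Triangulate $\Delta_X$ without adding rays. By Theorem~\ref{thm-kmw} and joins, we may also assume that each triangle occurring as a fiber is a rational multiple of a unimodular triangle. Every cell $Q$ of a fiber over a barycenter is then a point, a segment, such a triangle, or a parallelogram.

\begin{lem}\label{lem-paths}
Let $Q$ be one of these triangles or parallelograms, and let $L$ be the lattice of vectors parallel to it. There are rational polygonal paths from the center of $Q$ to the midpoints of its sides, with the following properties.
\begin{enumerate}
\item The paths meet each other only at the center, and meet $\partial Q$ only at their endpoints.
\item Along the path to a side $G$, the distance to the line of $G$ decreases strictly.
\item The primitive vector along any segment of this path and the primitive vector along $G$ form a basis of $L$.
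\end{enumerate}
\end{lem}

\begin{proof}
In a triangle, use the path with barycentric coordinates
\[ (\tfrac13,\tfrac13,\tfrac13)\to(\tfrac16,\tfrac12,\tfrac13)\to(0,\tfrac12,\tfrac12) \]
and its cyclic permutations. Its segments are parallel to the other two sides. Away from the center its first coordinate is strictly the smallest, so the three paths meet only there.

Write a parallelogram as $[-1,1]^2$ in rational coordinates $x,y$. Consider the vectors of $L$ which form a basis with the primitive horizontal vector. Their slopes $dx/dy$ make up an arithmetic progression that is infinite in both directions. Using one positive and one negative such slope, construct an odd piecewise linear function $g$ with rational break points, such that $g(1)=0$ and $0<g<1$ on $(0,1)$. In the same way, exchanging the axes, construct an odd function $h$ with $h(1)=0$ and $-1<h<0$ on $(0,1)$.

Take the four halves of the graphs $x=g(y)$ and $y=h(x)$. At interior points of $Q$ other than the origin, $xy>0$ on the first graph and $xy<0$ on the second. So they meet only at the origin.
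\end{proof}

For each face $G$ of $Q$ we define a subset $G^*\subset Q$. Let $Q^*$ be the center. For a side $G$ of a polygon, let $G^*$ be its path. For a vertex $v$ of a polygon, let $v^*$ be the closed piece containing $v$ that is cut off by the paths. For a vertex $v$ of a segment, let $v^*$ be the half containing $v$. These definitions are compatible with restriction to faces of $Q$. Choose a rational triangulation of the fiber over each barycenter in which all the sets $G^*$ are subcomplexes.

Suppose that the normal fan of $Q$ refines that of a polytope $R$. Each face $G$ of $Q$ then determines a face $R_G$ of $R$.

\begin{lem}\label{lem-tile}
The polytopes $R_G+\delta$, where $\delta$ is a simplex of $G^*$, form with their faces a subdivision of $R+Q$.
\end{lem}

\begin{proof}
This is clear if $\dim Q\leq1$. Otherwise cut $Q$ along the paths and translate each piece $v^*$ by $R_v$. Insert the strip $R_G+G^*$ between the two copies of each path $G^*$, and insert $R+Q^*$ at the center. When $R_G$ is a point, the two copies of the path are simply identified.

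The abstract complex so obtained is a disk. Its map to $R+Q$ is nondegenerate and preserves orientation on every two-dimensional cell; on the strips this follows from Lemma~\ref{lem-paths}(2). It takes the boundary homeomorphically onto the boundary of $R+Q$. It therefore has degree one and is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comb} in relative dimension $\leq2$]
Pull $\Delta_X$ back to $BS(\Delta_B)$. A cone $\sigma$ of the pullback lies over the barycenters of a chain $\tau_1<\cdots<\tau_r$. Each of its fibers $Q_1,\ldots,Q_r$ is a Minkowski summand of the next. For a face $G$ of $Q_r$, let $\rho_G\leq\sigma$ be spanned by the faces $(Q_1)_G,\ldots,(Q_{r-1})_G$.

We subdivide $\sigma$ by induction on $r$. Take the cones
\[ \rho*\langle\delta\rangle, \]
where $\rho$ belongs to the subdivision of $\rho_G$ and $\delta$ is a simplex of $G^*$, together with their faces. Lemma~\ref{lem-tile}, applied to $Q=Q_r$ and $R=\sum_{i<r}c_iQ_i$ for all $c_i\geq0$, shows that they subdivide $\sigma$. The construction is compatible with omitting members of the chain and with passing to faces of the fibers. Hence these subdivisions glue.

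We have $L_{\rho*\langle\delta\rangle}=L_\rho\oplus L_{\langle\delta\rangle}$. Indeed, one summand is zero unless $G$ is a side of a polygon and $\delta$ is a segment of its path, and in that case Lemma~\ref{lem-paths}(3) applies. By induction all the cones are split, and Lemma~\ref{lem-split} finishes the proof.
\end{proof}

\section{Fences}\label{sec-fence}

In a projective model, the subdivisions over different cones of the base come from common height functions. We show that this limits how fast the directions of the edges can change along the base.

Let $F_n$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. Fix $N\geq5$ and put
\[ a_n=(F_{N-n},(-1)^nF_n),\qquad0\leq n\leq N. \]
Since $a_{n+1}=a_{n-1}-a_n$, all consecutive pairs of these vectors generate the same lattice $L$. The vector $a_0$ is horizontal and $a_N$ is vertical. Define the \emph{tilt} of a vector $(\alpha,\beta)$ to be $|\beta/\alpha|$. The tilts $s_n=F_n/F_{N-n}$ of the $a_n$ satisfy $s_n<s_{n+1}\leq4s_n$ for $1\leq n\leq N-2$.

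\begin{lem}\label{lem-tilt}
Let $s_1\leq\eps<s_{N-2}$. If $a,a'$ is a basis of $L$ and $a$ has tilt $\leq\eps$, then $a'$ has tilt $\leq16\eps$.
\end{lem}

\begin{proof}
Choose $n$ with $s_{n-1}\leq\eps<s_n$. The vectors $a_n,a_{n+1}$ lie on opposite sides of the horizontal axis, so $\pm a=pa_n+qa_{n+1}$ with positive integers $p,q$. If $a'=p'a_n+q'a_{n+1}$, then $|pq'-qp'|=1$ forces $p'q'\geq0$. Thus $a'$ has tilt at most $s_{n+1}\leq16s_{n-1}$.
\end{proof}

Let $\psi$ be a rational concave piecewise linear function on a polygon or segment $Q\subset L\otimes\R$. For $\xi=(x,y)$ in the dual plane, let $\delta(\xi)\subset Q$ be the set on which $\psi-\xi$ is maximal. The \emph{tropical curve} of $\psi$ is
\[ V=\{\xi:\dim\delta(\xi)>0\}. \]
The components of its complement, called \emph{regions}, are open and convex. Where $\delta(\xi)$ is a segment, $V$ is locally a line perpendicular to it, and $|dx/dy|$ along this line is the tilt of the segment.

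We say that two tropical curves $V,V'$ \emph{cross simply} if, for every $\xi\in V\cap V'$, the sets $\delta(\xi)$ and $\delta'(\xi)$ are segments whose primitive vectors form a basis of $L$.

By Lemma~\ref{lem-tilt}, a nearly vertical edge of $V$ can then meet only nearly vertical edges of $V'$. This observation cannot be iterated directly, because those edges of $V'$ may miss the next curve altogether. The following notion does pass from each curve to the next.

\begin{dfn}
An \emph{$\eps$-path} is the graph $x=\gamma(y)$ of an $\eps$-Lipschitz function on an open interval. If the interval is $(y_0-h,y_0+h)$, the path has \emph{radius} $h$ and \emph{center} $(\gamma(y_0),y_0)$.

A \emph{$(0,\eps)$-fence} of $V$ is an $\eps$-path contained in $V$. A point is \emph{$(i,\eps)$-guarded} by $V$ if there is an $(i,\eps)$-fence, of some finite radius $h$, whose center is at the same height as the point and at distance $\leq\eps h$ from it. An \emph{$(i+1,\eps)$-fence} is an $\eps$-path all of whose points are $(i,\eps)$-guarded.
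\end{dfn}

A subpath of a fence is a fence. Both notions persist when $i$ or $\eps$ is increased.

\begin{lem}\label{lem-convex}
Let $\gamma$ be an $\eps$-path with center $p$ and radius $h$, contained in a region $R$ of $V$. Suppose that a point $q\notin R$ is at the same height as $p$ and at distance $\leq\eta h$ from it, where $\eta\geq\eps$. Then $p$ and $q$ are $(0,8\eta)$-guarded.
\end{lem}

\begin{proof}
Let $y_0$ be the height of $p$, and assume that $q$ is to the left of $p$. The left boundary $l(y)=\inf\{x:(x,y)\in R\}$ is convex and passes between $q$ and $p$. For $|y-y_0|<h$ we have
\[ l(y)\leq\gamma(y)\leq l(y_0)+2\eta h. \]
By convexity also $l(y)\geq l(y_0)-2\eta h$. Hence $l$ is $8\eta$-Lipschitz for $|y-y_0|<h/2$. This part of $\partial R\subset V$ guards both points.
\end{proof}

Put $C_i=72(i+1)$.

\begin{lem}\label{lem-end}
Let $\gamma$ be an $\eps$-path of finite radius contained in a region $R$ of $V$. If an endpoint $q$ of $\gamma$ is $(i,\eps)$-guarded, then its center $p$ is $(i,C_i\eps)$-guarded.
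\end{lem}

\begin{proof}
After a translation, a dilation and a reflection, $q=(0,0)$ and $p=(x_p,-1)$, with $|x_p|\leq\eps$. Let $K=8(i+1)$. If $R$ does not contain $[-K\eps,K\eps]\times\{-1\}$, apply Lemma~\ref{lem-convex} with $\eta=(K+1)\eps$. Otherwise $R$, being open and convex with $q\in\overline R$, contains
\[ T=\{(x,y):-1\leq y<0,\ |x|\leq K\eps|y|\}. \]

Starting from $q_0=q$, let $\gamma_j$ be an $(i-j,\eps)$-fence guarding $q_j$, and let $h_j$ be its radius. If $h_j\leq4$, let $q_{j+1}$ be the point of $\gamma_j$ lower than $q_j$ by $h_j/(4(i+1))$. The horizontal displacement in this step is at most $2\eps h_j$, which is $K\eps$ times the descent. The total descent in $i+1$ steps is at most $1$. Thus all the points $q_1,q_2,\ldots$ so constructed lie in $T$.

If $h_0,\ldots,h_i$ were all $\leq4$, we would get $q_{i+1}\in T\cap V$, which is impossible. So the process reaches an index $j\leq i$ with $h_j>4$. Then $\gamma_j$ is defined for $|y+1|<h_j/2$, and
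\[ |\gamma_j(-1)-x_p|\leq\eps(h_j+K+2)\leq C_i\eps\,h_j/2. \]
This part of $\gamma_j$ guards $p$.
\end{proof}

Put $A_0=16$ and $A_{i+1}=C_iA_i$.

\begin{lem}\label{lem-pass}
Let $V,V'$ cross simply, and let $s_1\leq\eps<s_{N-2}$. If $\gamma$ is an $(i,\eps)$-fence of $V$, then every point of $\gamma\cap V'$ is $(i,A_i\eps)$-guarded by $V'$.
\end{lem}

\begin{proof}
For $i=0$, Lemma~\ref{lem-tilt} shows that a short piece of $V'$ through the point is a $16\eps$-path.

Assume the statement for $i$, and let $q\in V'$ lie on an $(i+1,\eps)$-fence of $V$. Let $\lambda$ be an $(i,\eps)$-fence of $V$ guarding $q$, of radius $h$, and let $\lambda'$ be its middle third. If $\lambda'$ misses $V'$, it lies in a region of $V'$. Then $q$ is $(0,24\eps)$-guarded by Lemma~\ref{lem-convex}.

Suppose that $\lambda'$ meets $V'$. The points of $\lambda\cap V'$ are $(i,A_i\eps)$-guarded by induction. For $p\in\lambda'\setminus V'$, the vertical distance $r$ from $p$ to the nearest point of $\lambda\cap V'$ is less than $2h/3$. Hence $\lambda$ has a subpath with center $p$ and radius $r$. This subpath lies in a region of $V'$ and has an endpoint in $\lambda\cap V'$. By Lemma~\ref{lem-end}, $p$ is $(i,A_{i+1}\eps)$-guarded. So $\lambda'$ is an $(i+1,A_{i+1}\eps)$-fence of $V'$, and it guards $q$ because $A_{i+1}\geq3$.
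\end{proof}

\begin{prp}\label{prp-chain}
Let $V_0,\ldots,V_k$ be tropical curves of functions on $Q_0,\ldots,Q_k$, such that consecutive curves cross simply. Suppose that $Q_0$ is a horizontal segment, $Q_k$ is a vertical segment, and the other $Q_j$ are polygons. Then
\[ A_1\cdots A_{k-1}\geq F_{N-1}F_{N-2}. \]
\end{prp}

\begin{proof}
Suppose not. Since $s_{N-2}/s_1=F_{N-1}F_{N-2}$, the numbers $\eps_j=A_1\cdots A_js_1$ satisfy $s_1\leq\eps_j<s_{N-2}$ for $0\leq j<k$.

The curve $V_0$ contains a vertical line $\ell$. We claim that $\ell$ is a $(j,\eps_j)$-fence of $V_j$ for all $j\leq k$. This holds for $j=0$; assume it for some $j<k$. The line $\ell$ meets $V_{j+1}$, because $Q_{j+1}$ is not contained in a horizontal line. The intersection points are $(j,A_j\eps_j)$-guarded by Lemma~\ref{lem-pass}. Any other point of $\ell$ is the center of an interval of $\ell$ which lies in a region of $V_{j+1}$ and ends at an intersection point. It is $(j,\eps_{j+1})$-guarded by Lemma~\ref{lem-end}. This proves the claim.

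But $V_k$ is a finite union of horizontal lines. It contains no $\eps$-path, and so it has no fences.
\end{proof}

\section{Projective models}

With $L$ as in Section~\ref{sec-fence}, let $X$ be the affine toric variety of the cone
\[ \langle e_1,\ e_1+a_0,\ e_2,\ e_2+a_N\rangle \]
in the lattice $\Z^2\oplus L$. Projection to $\Z^2$ defines a weakly semistable morphism $(t_1,t_2):X\to\A^2$.

Let $B'\to\A^2$ be an alteration, and put $Y=X\times_{\A^2}B'$. Suppose that $X'\to Y$ is a projective modification and that $X'\to B'$ is semistable, with divisor $D$. We extract tropical curves from these data.

For a curve $E\subset B'$, set
\[ Q_E=\ord_E(t_1)\,[0,a_0]+\ord_E(t_2)\,[0,a_N]. \]
The sections of $\cO_Y$ over an open subset of $B'$ are the finite sums $\sum_{\xi\in L^*}g_\xi\chi^\xi$, with $g_\xi$ rational on $B'$, such that
\[ \ord_E(g_\xi)+\langle\xi,q\rangle\geq0 \]
for every curve $E$ meeting that subset and every $q\in Q_E$. In particular $Y$ is normal.

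If $E\subset\{t_1t_2=0\}$, the general fiber of $Y$ over $E$ is connected and reducible, with one component for each vertex of $Q_E$. As $X'\to Y$ is proper with connected fibers, the corresponding fiber of $X'$ is also connected and reducible, hence singular. Therefore $E\subset D$.

Write $X'$ as the blowup of an ideal sheaf $J$ on $Y$. Over $U=B'\setminus\{t_1t_2=0\}$ we have $Y_U=U\times\mathbb{G}_m^2$, so every divisor class on $Y_U$ is pulled back from $B'$. After multiplying $J$ by an invertible fractional ideal, we may thus assume that
\begin{equation}\label{eq-codim}
\text{the zero set of $J$ in $Y_U$ has codimension at least two.}
\end{equation}
For $E\subset\{t_1t_2=0\}$ define a concave piecewise linear function on $Q_E$ by
\[ \psi_E(q)=\min\{\ord_E(g_\xi)+\langle\xi,q\rangle\}, \]
the minimum being taken over all terms of sections of $J$ over the generic point of $E$. Let $V_E$ be its tropical curve.

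\begin{lem}\label{lem-node}
If two distinct components $E,E'$ of $\{t_1t_2=0\}$ meet at a point $b$ over the origin, then $V_E$ and $V_{E'}$ cross simply.
\end{lem}

\begin{proof}
Let $s,s'$ be local equations of $E,E'$ at $b$. They are local parameters, and $t_1,t_2$ are monomials in them up to units. Let $\sigma$ be the four-dimensional cone spanned by $e_1+Q_E$ and $e_2+Q_{E'}$, and let $M=\Z^2\oplus L^*$ be the lattice of monomials in $s,s'$ and the $\chi^\xi$.

For a four-dimensional rational cone $\tau\subset\sigma$, let $Y_\tau$ be the pullback of its affine toric variety by the \'etale map $(s,s')$ from a neighborhood of $b$ to $\A^2$. Let $y_\tau\in Y_\tau$ be the point over $b$ and the torus fixed point. Over this neighborhood, $Y=Y_\sigma$.

Expand finitely many generators of $J$ in monomials. For $w\in\sigma$, let $\psi(w)$ be the minimum of $\langle m,w\rangle$ over the exponents $m\in M$ that occur. This is the value on $J$ of the monomial valuation given by $w$. The function $\psi$ is concave and piecewise linear, and it restricts to $\psi_E$ and $\psi_{E'}$ on the two fibers of $\sigma$. We claim that each maximal cone of linearity $\tau$ is semistable over $\R_+^2$.

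If $\psi=\langle m_0,\cdot\rangle$ on $\tau$, then $J$ is generated at $y_\tau$ by the monomial $\chi^{m_0}$. So the birational map $Y_\tau\dashrightarrow X'$ is regular at $y_\tau$. Let $z\in X'$ be the image of this point. Up to units, $s$ and $s'$ are products of complementary subsets of some formal coordinates $x_1,\ldots,x_r$ at $z$, where $r\leq4$.

Every $\chi^m$ is invertible away from $ss'=0$, so at $z$ it is a unit times a Laurent monomial in the $x_j$. Conversely, $x_j$ divides $ss'$, so at $y_\tau$ it is a unit times a monomial $\chi^{m_j}$. This gives homomorphisms $M\to\Z^r\to M$ whose composite is the identity. Hence $r=4$, the $m_j$ form a basis of $M$, and the $\chi^{m_j}$ are local parameters at $z$.

The cone $\tau'=\{w:\langle m_j,w\rangle\geq0\text{ for all }j\}$ is therefore semistable over $\R_+^2$, and $\tau\subset\tau'\subset\sigma$. The birational map $X'\dashrightarrow Y_{\tau'}$ is regular and \'etale at $z$, so it is a local isomorphism there. Thus $J$ is principal at $y_{\tau'}$. By \eqref{eq-codim} its generator is a monomial times a unit. It follows that $\psi$ is linear on $\tau'$, so $\tau=\tau'$. This proves the claim.

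Now let $\xi\in V_E\cap V_{E'}$. Let $c,c'$ be the maxima of $\psi_E-\xi$ and $\psi_{E'}-\xi$, attained on the cells $\delta,\delta'$. By the claim, all rays of the subdivision defined by $\psi$ lie over $\R_+e_1$ or $\R_+e_2$. The linear function $(c,c',\xi)$ is therefore $\geq\psi$ on $\sigma$, with equality exactly on the cone spanned by $e_1+\delta$ and $e_2+\delta'$. This cone belongs to the subdivision, so it is split. Since $\delta$ and $\delta'$ have positive dimension, they are segments whose primitive vectors form a basis of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Let $B'\to\overline B\to\A^2$ be the Stein factorization, and choose $\overline b\in\overline B$ over the origin. Let $E_0$ and $E'$ be the strict transforms of components of $\{t_1=0\}$ and $\{t_2=0\}$ through $\overline b$. They dominate the two axes, and both meet the connected fiber of $B'$ over $\overline b$. Hence there is a chain of distinct curves
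\[ E_0,\ E_1,\ \ldots,\ E_k=E', \]
in which consecutive curves meet over the origin and $E_1,\ldots,E_{k-1}$ are contracted to it.

The polytope $Q_{E_0}$ is a horizontal segment, $Q_{E_k}$ is a vertical segment, and the others are rectangles. By Lemma~\ref{lem-node} and Proposition~\ref{prp-chain},
\[ A_1\cdots A_{k-1}\geq F_{N-1}F_{N-2}. \]
The constants $A_j$ do not depend on $N$. If $N$ is chosen so that $F_{N-1}F_{N-2}>A_1\cdots A_n$, then $k-1>n$.
\end{proof}

\end{document}
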